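\documentclass[reprint,amsmath,amssymb,pre]{revtex4-2}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\def\nn{\nonumber}

\begin{document}

\title{A uniformly convergent self-consistent expansion for the anomalous dimension of Barenblatt's nonlinear diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-consistent expansions aim to turn a few terms of perturbation theory into an approximation that survives at strong coupling. Zhu and Goldenfeld recently applied this idea, at first order, to the anomalous dimension $\alpha(\epsilon)$ of Barenblatt's filtration equation. Their approximant improves on the renormalization group (RG) series at moderate coupling, but its relative error tends to $100\%$ as $\epsilon\to\infty$. Here we construct a self-consistent equation at every order $N$, whose parameters are fixed by the first $N$ RG coefficients. We prove that its relative error is at most $C\exp(-cN^{3/5})$, uniformly over the whole physical range $-1<\epsilon<\infty$. The uniform error is below $5.8\%$ at first order and below $1\%$ at second order. We also prove that $\alpha(1+\alpha)/\epsilon$ is a Stieltjes function of $\epsilon$. The RG series therefore yields convergent upper and lower bounds at every positive coupling, although its radius of convergence, as we show, is exactly one. The proofs use the exact similarity solution and are restricted to one space dimension.
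\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Perturbation theory describes a system near a solvable limit, but the parameter values of interest often lie far from that limit. One then needs a rule for extrapolating a short series, together with some control of the error. Anomalous dimensions are a demanding case, since an error in an exponent grows without bound when it is translated into a long-time prediction.

The self-consistent expansion (SCE) is one such rule. A reference solution is given adjustable parameters, which are chosen so that the leading corrections to it vanish. Edwards and Singh used this strategy for polymers~\cite{ES}, and Schwartz and Edwards for interface growth~\cite{SE}. Its relatives include order-dependent mappings~\cite{SZ} and variational perturbation theory, in which strong coupling exponents are built into the approximant~\cite{Kleinert}. Convergence uniform in the coupling has been proved for the anharmonic oscillator by Guida, Konishi and Suzuki~\cite{GKS}, and for the SCE of its classical partition function by Remez and Goldstein~\cite{RG}.

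Among partial differential equations, the standard example of anomalous scaling is Barenblatt's equation for filtration in an elasto-plastic medium~\cite{BS,Barenblatt}. Its anomalous dimension $\alpha(\epsilon)$ is determined implicitly by two transcendental equations, and has been studied rigorously~\cite{KPV,Peletier,AT}; see Ref.~\cite{PQR} for a recent account. Goldenfeld, Martin, Oono and Liu computed it to first order in the coupling $\epsilon$ with the renormalization group (RG)~\cite{GMOL}. Aronson and V\'azquez justified the expansion~\cite{AV}, and the second order term is also known~\cite{CW,YF}. The work closest to ours is that of Zhu and Goldenfeld~\cite{ZG}, who combined the RG with a first order SCE and found better agreement with the exact exponent at large $\epsilon$. To our knowledge, no approximation built from the perturbation series of this problem has been shown to converge at all couplings, or to have a small error uniformly in the coupling.

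The purpose of this paper is to give an expansion with both properties. At order $N$, the anomalous dimension is approximated by the largest root $\alpha_N$ of
\begin{align}
\sqrt{1+\epsilon}&=\Big(1+\frac{4\alpha}{5}\Big)\Big(1+\sum_{k=1}^N c_kv^k\Big),\nn\\
v&\equiv1-\Big(1+\frac{4\alpha}{5}\Big)^{-2/3}.\label{eq:sce}
\end{align}
The $c_k$ are chosen so that the first $N$ perturbative corrections to $\alpha_N$ vanish. The form of Eq.~(\ref{eq:sce}) reflects the scaling of a turning point in the similarity equation, but no strong coupling amplitude is supplied. We measure its accuracy by the worst relative error,
\begin{equation}
e_N\equiv\sup_{\epsilon>-1,\ \epsilon\neq0}\left|\frac{\alpha_N(\epsilon)}{\alpha(\epsilon)}-1\right| ,
\end{equation}
and prove that
\begin{equation}\label{eq:main}
e_1<0.058,\quad e_2<0.01,\quad e_N\le Ce^{-cN^{3/5}},
\end{equation}
the last for all sufficiently large $N$. Throughout, $C$ and $c$ are positive constants that may change from line to line. The same analysis gives the radius of convergence and large-order behavior of the RG series, and converts its coefficients into two-sided bounds.

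The paper is organized as follows. Section~\ref{sec:review} reviews the existing approximations. Section~\ref{sec:structure} establishes the analytic properties of the similarity solution that we need. In Sec.~\ref{sec:sce} we construct the expansion, prove Eq.~(\ref{eq:main}) and compare methods. Section~\ref{sec:rg} treats the RG series itself, and Sec.~\ref{sec:conclusion} discusses limitations and open questions.

\section{\label{sec:review}Review of the RG and SCE results for Barenblatt's equation}

Barenblatt's equation on the line is
\begin{equation}\label{eq:pde}
\partial_tu=\frac\kappa2\left[1+\epsilon\,\Theta(-\partial_tu)\right]\partial_x^2u,\qquad\epsilon>-1,
\end{equation}
where $\Theta$ is the step function. For each $\epsilon$ there is exactly one $\alpha$ for which Eq.~(\ref{eq:pde}) has a positive solution
\begin{equation}\label{eq:ss}
u=t^{-1/2-\alpha}f(z),\qquad z=x/\sqrt{\kappa t},
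\end{equation}
with Gaussian decay in $z$. A multiple of this solution gives the long-time behavior of every solution with nonzero, nonnegative initial data of Gaussian decay~\cite{KPV,AT}.

Perturbation theory gives $\alpha=\sum_{k\ge1}a_k\epsilon^k$, with~\cite{GMOL,CW,YF}
\begin{equation}\label{eq:a12}
a_1=\frac1{\sqrt{2\pi e}},\qquad a_2=-0.063546\ldots
\end{equation}
The second order truncation decreases for $\epsilon>2$ and is negative for $\epsilon>4$, whereas the true exponent increases.

Zhu and Goldenfeld~\cite{ZG} expand about a Gaussian whose amplitude decays with a trial exponent, and require the first correction to the total mass to vanish. This gives
\begin{equation}\label{eq:zg}
\alpha=a_1\epsilon\sqrt{1+2\alpha}\;e^{-\alpha}.
\end{equation}
The root increases with $\epsilon$, as it should. For small coupling it is $a_1\epsilon+O(\epsilon^3)$, and for large coupling it is asymptotic to $\ln\epsilon$. We will see that the true exponent grows as $\sqrt\epsilon$, so that the relative error of Eq.~(\ref{eq:zg}) tends to one.

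\section{\label{sec:structure}Analytic structure of the self-similar solution}

In this section we write the coupling as a function of the exponent and continue that function to complex values. We use the notation
\begin{equation}
K=1+\epsilon,\qquad\lambda=1+2\alpha,\qquad E=\lambda+\tfrac32 .
\end{equation}

\subsection{The coupling as a ratio of two zeros}

Consider the oscillator equation
\begin{equation}\label{eq:weber}
\psi''=(z^2/4-E)\psi .
\end{equation}
Its solution decaying at $+\infty$ and its even solution are
\begin{align}
U(z)&=D_{E-1/2}(z),\nn\\
W(z)&=e^{-z^2/4}M\big(\tfrac14-\tfrac E2,\tfrac12,\tfrac{z^2}2\big),
\end{align}
where $D$ is the parabolic cylinder function and $M$ is Kummer's function~\cite{DLMF}. Both are entire in $z$ and $E$.

For real $E>1/2$, let $\xi(E)$ be the largest real zero of $U$, and $\eta(E)$ the smallest positive zero of $W$. We call them the outer and inner zeros. Thus $E$ is the Dirichlet ground state energy on both $(\xi,\infty)$ and $(-\eta,\eta)$. Differentiating Eq.~(\ref{eq:weber}) with respect to $E$ and integrating the Wronskian gives
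\begin{equation}\label{eq:mono}
\frac{d\xi}{dE}=\frac{\int_\xi^\infty U^2dz}{U'(\xi)^2}>0,\quad
\frac{d\eta}{dE}=-\frac{\int_0^\eta W^2dz}{W'(\eta)^2}<0 .
\end{equation}
The Hermite functions give $\xi(3/2)=0$ and $\xi(5/2)=\eta(5/2)=1$, and $\eta\to0$ as $E\to\infty$. Hence $\xi/\eta$ increases from $0$ to $\infty$, with positive derivative, on $E\ge3/2$.

The classical exact solution~\cite{BS,Barenblatt} can be written as
\begin{equation}\label{eq:exact}
\sqrt{1+\epsilon}=\frac{\xi(E)}{\eta(E)},\qquad E=2\alpha+\frac52 .
\end{equation}
We verify it in order to confirm the choice of zeros. Suppose that Eq.~(\ref{eq:exact}) holds. For $0\le z<\xi$, put $a=K$ and $g=e^{-z^2/4K}W(z/\sqrt K)$. For $z>\xi$, put $a=1$ and let $g$ be the multiple of $e^{-z^2/4}U(z)$ that makes $g'$ continuous. Then
\begin{equation}
ag''+zg'+(\lambda+2)g=0,
\end{equation}
and $g$ changes from positive to negative at $\xi$.

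Let $f$ be the decaying solution of $f''=-g/a$. The $C^1$ function $g-zf'-\lambda f$ has zero second derivative on each side of $\xi$ and decays, so it vanishes. Its derivative at the origin gives $f'(0)=0$, so $f$ extends evenly. Since $f$ is first concave and then convex, it is decreasing and positive. Finally $af''+zf'+\lambda f=0$, and $\partial_tu$ has the sign of $-g$. Thus Eq.~(\ref{eq:ss}) solves Eq.~(\ref{eq:pde}), and uniqueness identifies $\alpha$.

\subsection{\label{sec:cont}Continuation of the zeros}

A Pick function is an analytic function on the upper half-plane with nonnegative imaginary part. We will use the following form of Nevanlinna's theorem~\cite{Donoghue}. If a Pick function $\Phi$ continues analytically, with real values, across an interval $(-1/s_-,1/s_+)$, where $s_\pm\ge0$, then
\begin{equation}\label{eq:pick}
\Phi(z)=\Phi(0)+z\int_{[-s_-,s_+]}\frac{d\mu(s)}{1-sz}
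\end{equation}
for a finite positive measure $\mu$. The symbol $\mu$ will denote a different measure in each application.

Using this property to control a perturbation series is an idea from the theory of the anharmonic oscillator~\cite{LMSW}. The real monotonicity properties of $\xi$ were studied by Elbert and Muldoon~\cite{EM}, and Castillo has used Pick functions and their boundary values for zeros of ultraspherical polynomials~\cite{Castillo}. We derive the facts needed here directly.

Zeros of $U$ and $W$ are simple, so they are locally analytic in $E$. Continuation along a path can therefore fail only if the zero tends to infinity. We claim that this is impossible if the path avoids $E=\frac12,\frac32,\frac52,\ldots$ in the case of $U$, or $\pm E=\frac12,\frac52,\frac92,\ldots$ in the case of $W$.

Away from these values, the large-$z$ expansions (Eqs.~12.9.1, 12.9.3 and 13.7.2 of Ref.~\cite{DLMF}) show that any large zero in a given closed quadrant satisfies
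\begin{equation}\label{eq:large}
\exp\big(z^2/2-2E\ln z\big)=\gamma(E)\,[1+o(1)] .
\end{equation}
Here $\gamma$ is continuous and nonzero, and the error is locally uniform in $E$. Taking the modulus gives $\re z^2=O(\ln|z|)$, so an escaping zero eventually stays in one quadrant, near its diagonal. The exponent in Eq.~(\ref{eq:large}) is then continuous along the path, and its exponential has a nonzero limit. The exponent must itself converge, which contradicts $|z|\to\infty$.

By the monodromy theorem, $\xi$ and $\eta$ are analytic on $\mathbb C\setminus(-\infty,1/2]$. Moreover, $\xi$ continues through the half-line $E<1/2$, from either side, to the whole of the opposite half-plane.

\subsection{\label{sec:inner}The inner zero}

Since $W(0)=1$, the function $q=\eta^{-2}$ is analytic and nonzero on the cut plane. The function $\phi(s)=W(\eta s)$ obeys
\begin{equation}\label{eq:phi}
-q\phi''+\frac{s^2}{4q}\phi=E\phi,\qquad\phi'(0)=\phi(1)=0 .
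\end{equation}
Multiplying by $\bar\phi$ and integrating over $(0,1)$ gives
\begin{equation}\label{eq:AB}
E=Aq+B/q,
\end{equation}
where $A$ and $B$ are positive numbers depending on $E$.

Equation~(\ref{eq:AB}) shows that $q$ is not real when $E$ is not real. By Eq.~(\ref{eq:mono}), $\im q$ then has the sign of $\im E$. The same equation shows that $\re q$ has the sign of $\re E$. For $E$ in the open first quadrant we conclude that $\im(E/q)=B\im q^{-2}<0$, that is,
\begin{equation}\label{eq:argq}
0<\arg E<\arg q<\pi/2 .
\end{equation}
For imaginary $E$, the ratio $q/E$ is real and positive.

Now regard $p=q/E$ as a function of $w=25/(4E^2)$, starting from $\re E>0$. It is positive on the negative $w$ axis, so it continues across that axis by reflection. It is also analytic at $w=0$. Indeed, Eq.~(\ref{eq:phi}) reads
\begin{equation}
\phi''=\Big(\frac{ws^2}{25p^2}-\frac1p\Big)\phi ,
\end{equation}
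and at $w=0$ the condition $\phi(1)=0$ has the simple root $p=4/\pi^2$. The implicit function theorem continues this root analytically. For small $w>0$ the corresponding $\phi$ has no zero in $[0,1)$, so this root is our branch.

Thus $p$ is analytic on $\mathbb C\setminus[25,\infty)$ and positive for real $w<25$, and Eq.~(\ref{eq:argq}) says that $-p$ is a Pick function of $w$. The same statements hold for
\begin{equation}
\rho\equiv\sqrt{5p/2}=\frac1\eta\sqrt{\frac5{2E}} .
\end{equation}
This function equals $1$ at $w=1$, and $1+\delta$ at $w=0$, where
\begin{equation}
\delta=\sqrt{10}/\pi-1=0.006584\ldots
\end{equation}
Equation~(\ref{eq:pick}) gives $\rho=1+\delta-w\int d\mu/(1-sw)$, with $0\le s\le1/25$ and $\int d\mu/(1-s)=\delta$. Hence $\rho-1=(1-w)\int d\mu/[(1-s)(1-sw)]$, and for $0\le w<25$,
\begin{equation}\label{eq:rho}
\rho=1+\delta\,\theta\,(1-w),\qquad1\le\theta\le\frac1{1-w/25}.
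\end{equation}

\subsection{\label{sec:outer}The outer zero}

The outer zero lies near the turning point $2\sqrt E$, in a layer of width $E^{-1/6}$. We therefore set
\begin{equation}
\zeta=E^{-2/3},\qquad z=2\zeta^{-3/4}+\zeta^{1/4}X,
\end{equation}
which turns Eq.~(\ref{eq:weber}) into
\begin{equation}\label{eq:airy}
\frac{d^2\psi}{dX^2}=\Big(X+\frac{\zeta X^2}4\Big)\psi .
\end{equation}
Let $X_*(\zeta)$ be the value of $X$ at $z=\xi$.

For $0<|\arg\zeta|<\pi$ we have $0<|\arg E|<3\pi/2$, so $E$ is never a positive number. By Sec.~\ref{sec:cont}, $X_*$ is analytic in both half-planes and across the interval $0<\zeta<2^{2/3}$. Since $|\arg\zeta^{1/4}|<\pi/4$, the solution $\psi=U$ still decays as $X\to+\infty$. If $X_*$ is real, integration by parts gives
\begin{equation}
\int_{X_*}^\infty\Big[|\psi'|^2+\Big(X+\frac{\zeta X^2}4\Big)|\psi|^2\Big]dX=0,
\end{equation}
which forces $\zeta$ to be real. Thus $\im X_*$ has a fixed sign in the upper half-plane. On the real interval,
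\begin{equation}
\frac{dX_*}{d\zeta}=-\frac{\int_{X_*}^\infty X^2\psi^2dX}{4\psi'(X_*)^2}<0,
\end{equation}
so $-X_*$ is a Pick function of $\zeta$.

The variable $v$ of Eq.~(\ref{eq:sce}) is related to $\zeta$ and $w$ by
\begin{equation}
\zeta=\zeta_0(1-v),\quad w=(1-v)^3,\quad\zeta_0=(2/5)^{2/3}.
\end{equation}
Zero coupling is at $v=0$. The physical range $-1<\epsilon<\infty$ is $v_*<v<1$, where
\begin{equation}
v_*=1-(5/3)^{2/3}=-0.40572\ldots
\end{equation}
From now on $\rho$ is regarded as a function of $v$. Equation~(\ref{eq:exact}) becomes
\begin{equation}\label{eq:F}
\sqrt{1+\epsilon}=\Big(1+\frac{4\alpha}5\Big)F(v),\qquad F=T\rho,
\end{equation}
with
\begin{equation}\label{eq:T}
T(v)=\xi\sqrt{\frac5{2E}}=\sqrt{10}\,\Big(1+\frac{\zeta X_*}2\Big).
\end{equation}
As a function of $v$, $X_*$ is a Pick function that is analytic across $(1-5^{2/3},1)$. We insert Eq.~(\ref{eq:pick}) into Eq.~(\ref{eq:T}) and use
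\begin{equation}
\frac{v(1-v)}{1-sv}=v-\frac{(1-s)v^2}{1-sv}.
\end{equation}
Absorbing the nonnegative factor $1-s$ and a constant into the measure, we obtain
\begin{equation}\label{eq:J}
T=1+T'(0)v-v^2J(v),\quad J=\int\frac{d\mu(s)}{1-sv},
\end{equation}
with $\mu$ supported in $[-1,1]$. It follows that on $(-1,1)$ the function $J$ is nonnegative and convex, $vJ$ is nondecreasing, and $T$ is concave.

\subsection{\label{sec:strong}The strong coupling limit}

Infinite coupling corresponds to $\zeta=0$, the end of a cut. We now show that $X_*$ is very close to functions that are analytic slightly beyond this point. This estimate will determine the rate of convergence.

Let $Q(X)$ be a continuous complex potential on $X\ge0$, of polynomial growth, with $\re Q\ge X/2$. The Feynman-Kac formula gives the bounded solution of $\psi''=Q\psi$ with $\psi(0)=1$ as
\begin{equation}
\psi_Q(X)=\Big\langle\exp\Big[-\frac12\int_0^{\tau}Q(B_t)\,dt\Big]\Big\rangle ,
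\end{equation}
where $B_t$ is Brownian motion started at $X$ and $\tau$ is the time at which it first reaches $0$. Comparison with $Q=X/2$ gives
\begin{equation}
|\psi_Q(X)|\le\mathcal A(X)\equiv\Ai(2^{-1/3}X)/\Ai(0).
\end{equation}
Writing $m[Q]=-\psi_Q'(0)$ and integrating the Wronskian of two such solutions, we have
\begin{equation}\label{eq:m}
m[Q]-m[\tilde Q]=\int_0^\infty(Q-\tilde Q)\,\psi_Q\psi_{\tilde Q}\,dX .
\end{equation}

For $1\le L\le\infty$, introduce the cut-off potential
\begin{equation}
Q_L=X+\tfrac14\zeta X\min(X,L).
\end{equation}
It satisfies $\re Q_L\ge X/2$ in the half-plane $\re\zeta\ge-2/L$. Put $m_L(\zeta)=m[Q_L]$ and $m_0=-\Ai'(0)/\Ai(0)$. Equation~(\ref{eq:m}) with $\tilde Q=X$ shows that $m_L$ is continuous in this half-plane and analytic in its interior. It also gives $|m_L-m_0|\le C|\zeta|$, uniformly in $L$. For $\re\zeta\ge0$ and $|\zeta|\le1$, taking $\tilde Q=Q_\infty$ gives
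\begin{equation}
|m_L-m_\infty|\le\int_L^\infty X^2\mathcal A^2dX\le Ce^{-cL^{3/2}} .
\end{equation}

The solution of Eq.~(\ref{eq:airy}) with $\psi(0)=1$ and $\psi'(0)=-m$ is entire in $(X,m,\zeta)$. At $(m,\zeta)=(m_0,0)$ it is a multiple of $\Ai$, whose largest zero is $X_0=-2.338107\ldots$. This simple zero continues to an analytic function $\mathcal X(m,\zeta)$ near $(m_0,0)$. Hence there is an $r\in(0,1)$, independent of $L$, such that
\begin{equation}
X_L(\zeta)\equiv\mathcal X(m_L(\zeta),\zeta)
\end{equation}
is analytic and uniformly bounded for $|\zeta|<r$, $\re\zeta>-2/L$.

For small $\zeta>0$, the decaying solution is positive on $X\ge0$ and is $C^1$-close to $\Ai/\Ai(0)$ on $[X_0-1,0]$. Its largest zero is therefore $X_\infty$. By the identity theorem $X_\infty=X_*$. For $|\zeta|<r$ and $\re\zeta\ge0$ we conclude that
\begin{equation}\label{eq:cutoff}
X_*=X_0+O(\zeta),\qquad|X_*-X_L|\le Ce^{-cL^{3/2}} .
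\end{equation}

In particular $F(1)=10/\pi$, and inverting Eq.~(\ref{eq:F}) gives
\begin{equation}\label{eq:strong}
\alpha=\frac\pi8\epsilon^{1/2}+\frac{|X_0|}4\Big(\frac\pi4\Big)^{1/3}\epsilon^{1/6}-\frac54+O(\epsilon^{-1/6}).
\end{equation}
Equation~(\ref{eq:strong}) also follows from the known asymptotics of the zeros~\cite{Olver,Dunster}, and we do not claim it as new.

\section{\label{sec:sce}Self-consistent expansion to all orders}

\subsection{The self-consistent criterion}

Equation~(\ref{eq:F}) suggests the reference solution. We replace $F$ by a polynomial $P_N=1+c_1v+\cdots+c_Nv^N$ with adjustable coefficients, which gives Eq.~(\ref{eq:sce}). We then re-partition the RG series about the root $\alpha_N$ that vanishes at $\epsilon=0$:
\begin{equation}\label{eq:repartition}
\alpha=\alpha_N(\epsilon)+\Big[\sum_{k\ge1}a_k\epsilon^k-\alpha_N(\epsilon)\Big].
\end{equation}
The self-consistent criterion is that the bracket vanish through order $\epsilon^N$. In the cases covered by Eq.~(\ref{eq:main}), we will find that this root is the largest one.

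Since $\epsilon$ and $v$ are invertible analytic functions of each other near zero, the criterion holds exactly when $P_N$ is the Taylor polynomial of $F$. Thus $c_k$ does not depend on $N$. It is obtained from $a_1,\ldots,a_k$ by reverting the RG series and expanding $(1-v)^{3/2}\sqrt{1+\epsilon}$ in $v$. Using
\begin{align}
\epsilon&=\frac\alpha{a_1}-\frac{a_2\alpha^2}{a_1^3}+\cdots,\nn\\
\frac{4\alpha}5&=\frac32v+\frac{15}8v^2+\cdots,
\end{align}
we find
\begin{align}
c_1&=\frac{15}{16a_1}-\frac32=2.37443\ldots,\nn\\
c_2&=-\frac{c_1}4-\frac{225}{512}\,\frac{a_1+4a_2}{a_1^3}\approx-0.2147 .\label{eq:c12}
\end{align}
At first order, Eq.~(\ref{eq:sce}) is a cubic equation for $(1+4\alpha/5)^{1/3}$.

\subsection{Decay of the coefficients}

By Sec.~\ref{sec:structure}, $F$ is analytic at every point of the set $|v|<5^{2/3}-1$, $\re v\le1$, except $v=1$. It is continuous at $v=1$ within this set. Let $b=r/2$ and write
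\begin{equation}
c_k=\frac1{2\pi i}\oint\frac{F(v)}{v^{k+1}}\,dv .
\end{equation}
The contour consists of the chord from $1-ib$ to $1+ib$ and the arc $|v|=\sqrt{1+b^2}$, $\re v\le1$. The arc contributes at most $C(1+b^2)^{-k/2}$.

On the chord we replace $X_*$ by $X_L$ in Eq.~(\ref{eq:T}), with $L$ large. Because $|v|\ge1$ there, Eq.~(\ref{eq:cutoff}) bounds the resulting error by $Ce^{-cL^{3/2}}$. The new integrand is analytic on the rectangle with corners $1\pm ib$ and $1+L^{-1}\pm ib$, so we deform the chord into the other three sides. On the horizontal sides $|v|\ge\sqrt{1+b^2}$, and on the vertical side $|v|\ge1+1/L$. Therefore
\begin{equation}
|c_k|\le C\big[(1+b^2)^{-k/2}+e^{-cL^{3/2}}+(1+1/L)^{-k}\big].
\end{equation}
The choice $L=k^{2/5}$ gives
\begin{equation}\label{eq:ck}
|c_k|\le Ce^{-ck^{3/5}} .
\end{equation}
In particular, $P_N\to F$ and $P_N'\to F'$ uniformly on $[-1,1]$. This interval contains the whole physical range, including both of its endpoints.

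\subsection{Uniform convergence}

It remains to pass from $F$ to the exponent. Put $y=4\alpha/5$ and $y_N=4\alpha_N/5$, and define
\begin{equation}
\Sigma(y)=(1+y)F(v),\quad\Sigma_N(y)=(1+y)P_N(v).
\end{equation}
The exact and approximate equations read $\Sigma(y)=\Sigma_N(y_N)=\sqrt{1+\epsilon}$. Differentiation gives
\begin{equation}\label{eq:slope}
\frac{d\Sigma_N}{dy}=P_N(v)+\frac23(1-v)P_N'(v),
\end{equation}
and likewise for $\Sigma$ and $F$.

The slope $d\Sigma/dy$ is continuous in $v$ on $[-1,1]$. It is positive on $[v_*,1)$ by Eq.~(\ref{eq:mono}), and equals $10/\pi$ at $v=1$. It is therefore at least some $2\beta>0$ on an interval $[v_-,1]$ with $v_-<v_*$, and $F(v_-)<0$. For all large $N$ it follows that $d\Sigma_N/dy\ge\beta$ on this interval and $P_N(v_-)<0$. For every $\epsilon>-1$, Eq.~(\ref{eq:sce}) then has exactly one root with $v>v_-$. It is the largest root, and it vanishes at $\epsilon=0$.

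Now let $v$ correspond to the exact $y$, and set
\begin{align}
r_N&=\frac{F(v)-P_N(v)}v,\nn\\
\omega&=(1+y)v=1+y-(1+y)^{1/3}.
\end{align}
The two equations give
\begin{equation}\label{eq:error}
\Sigma_N(y_N)-\Sigma_N(y)=\omega\,r_N .
\end{equation}
We have $0<\omega/y<1$ for $y>0$. For $y<0$, convexity of $\omega$ gives $0<\omega/y\le2/3$. Hence $|y_N-y|\le|y|\,|r_N|/\beta$, and
\begin{equation}\label{eq:eN}
e_N\le\frac1\beta\sum_{k>N}|c_k|\le Ce^{-cN^{3/5}} .
\end{equation}
This proves the last assertion of Eq.~(\ref{eq:main}).

\subsection{\label{sec:low}Error bounds at first and second order}

At low order, Eqs.~(\ref{eq:rho}) and (\ref{eq:J}) give explicit constants. The published value of $a_2$ enters only through the inequality $0.214\le-c_2\le0.215$.

Since $F=T\rho$ and $c_1=T'(0)+\rho'(0)$, the remainders are
\begin{equation}\label{eq:r12}
r_1=-vJ+\Delta,\qquad r_2=v(|c_2|-J)+\Delta,
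\end{equation}
where, by Eq.~(\ref{eq:rho}),
\begin{align}
\Delta&\equiv T\,\frac{\rho-1}v-\rho'(0)\nn\\
&=\delta\,\theta\,T\,(3-3v+v^2)-\rho'(0).
\end{align}
Equation~(\ref{eq:rho}) also gives $3\delta\le\rho'(0)\le25\delta/8$, so that
\begin{equation}
2.3538\le T'(0)\le2.3547 .
\end{equation}

We first bound $J$. The endpoint values $T(v_*)=0$, $T(1)=\sqrt{10}$ and $T'(1)=\sqrt{10}\,\zeta_0|X_0|/2>2.006$, inserted in Eq.~(\ref{eq:J}), give
\begin{gather}
J(v_*)\le0.274,\qquad0.1915\le J(1)\le0.1925,\nn\\
J'(1)=2(\sqrt{10}-1)-T'(0)-T'(1)<0 .
\end{gather}
Being convex, $J$ is decreasing and lies below its chord. On $[v_*,1]$ we therefore have $J\le0.274$ and
\begin{equation}\label{eq:Jbound}
0.1915\le J\le0.1925+0.058(1-v).
\end{equation}

To bound $\Delta$ we use the identity
\begin{equation}\label{eq:cubic}
(1+2v)(3-3v+v^2)=3+v(1-v)(3-2v).
\end{equation}
For $0\le v\le1$, concavity gives $1+2v\le T\le1+2.36v$. The cubic $(1+2.36v)(3-3v+v^2)$ has its maximum on this interval near $v=0.457$, where it is less than $3.84$. Since $1\le\theta\le25/24$, we obtain $-\delta/8\le\Delta\le\delta$. Also $0\le vJ\le J(1)$. Equations~(\ref{eq:r12}) and (\ref{eq:Jbound}) now give
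\begin{gather}
|r_1|\le0.1925+\delta/8<0.194,\nn\\
-0.058/4-\delta/8\le r_2\le0.0235+\delta .\label{eq:rplus}
\end{gather}

For $v_*\le v<0$, we have $0\le T\le1+2v$. Here $w\le25/9$, so $\theta\le9/8$, and Eq.~(\ref{eq:cubic}) gives $-25\delta/8\le\Delta\le3\delta/8$. With $|v|<0.406$ we find
\begin{gather}
|r_1|\le0.406\times0.274+3\delta/8<0.114,\nn\\
r_2\le0.406\times0.060+3\delta/8,\nn\\
r_2\ge-0.406\times0.0235-25\delta/8 .\label{eq:rminus}
\end{gather}
Thus $|r_2|<0.031$ throughout the physical range.

We next convert these into bounds on the exponent. Equation~(\ref{eq:slope}) gives
\begin{equation}
\frac{d\Sigma_2}{dy}=1+\frac23c_1+\frac{c_1+4c_2}3\,v-\frac{c_2}3\,v^2,
\end{equation}
and setting $c_2=0$ gives $d\Sigma_1/dy$. On $-1/2\le v<1$, both slopes are increasing and exceed $2.18$. Also $P_N(-1/2)<0$ for $N=1,2$. Hence $\Sigma_N$ is convex and increasing on this range, which contains exactly one root $y_N$, and $y_N$ has the sign of $\epsilon$.

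For $\epsilon<0$, Eq.~(\ref{eq:error}) gives
\begin{equation}
\Big|\frac{y_N}y-1\Big|\le\frac{2|r_N|}{3\times2.18},
\end{equation}
which is less than $0.035$ for $N=1$ and $0.0095$ for $N=2$.

For $\epsilon>0$, convexity shows that the chord of $\Sigma_N$ between $y$ and $y_N$ is at least as steep as the chord between $y$ and $0$. The latter has slope $1+(\omega/y)\ell_N$, where $\ell_1=c_1$ and $\ell_2=c_1+c_2v$. Since $0<\omega/y<1$, Eq.~(\ref{eq:error}) gives
\begin{equation}
\Big|\frac{y_N}y-1\Big|\le\frac{|r_N|}{1+\ell_N}\le\frac{|r_N|}{P_N(1)} .
\end{equation}
Combining the two signs of $\epsilon$, we arrive at
\begin{equation}\label{eq:e12}
e_1\le\frac{0.194}{3.374}<0.058,\quad e_2\le\frac{0.031}{3.159}<0.01,
\end{equation}
which completes the proof of Eq.~(\ref{eq:main}).

These bounds are nearly attained. As $\epsilon\to\infty$, the ratio $\alpha_N/\alpha$ tends to $10/[\pi P_N(1)]$. This corresponds to an error of $5.67\%$ for $N=1$ and $0.74\%$ for $N=2$.

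\subsection{Comparison of methods}

When $\alpha$ is a positive integer, $U$ and $W$ are proportional to the same Hermite function. By Eq.~(\ref{eq:exact}), $\sqrt{1+\epsilon}$ is then the ratio of the largest to the smallest positive zero of the Hermite polynomial of degree $2\alpha+2$. For example, $\alpha=1$ at $\epsilon=4+2\sqrt6$. Table~\ref{tab} compares the methods at three such points and at the lower end of the physical range. Its entries were evaluated by hand from the formulas above, and play no part in the proofs.

\begin{table}[t]
\caption{\label{tab}The anomalous dimension at couplings where it is known exactly. The first column of values is the limit $\epsilon\to-1$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\epsilon$&$-1$&$8.899$&$28.06$&$481.2$\\
\hline
Exact&$-0.5$&$1$&$2$&$9$\\
RG, first order&$-0.242$&$2.15$&$6.79$&$116$\\
RG, second order&$-0.306$&$-2.88$&$-43.2$&$-1.5\times10^4$\\
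SCE of Ref.~\cite{ZG}&$-0.225$&$1.198$&$2.021$&$4.4$\\
Eq.~(\ref{eq:sce}), $N=1$&$-0.512$&$0.983$&$1.950$&$8.64$\\
Eq.~(\ref{eq:sce}), $N=2$&$-0.5004$&$1.0006$&$2.003$&$9.03$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The root of Eq.~(\ref{eq:zg}) crosses the exact curve, and close to the crossing it is more accurate than our low order approximants. The improvement is in the uniform error. From the same single coefficient $a_1$, the first order equation reduces that error from at least $100\%$ to less than $5.8\%$. The coefficient $a_2$, which spoils the truncated RG series at large coupling, reduces it to less than $1\%$.

\section{\label{sec:rg}Convergence and resummation of the RG series}

So far the coupling has been treated as a function of the exponent. To understand the RG series we must invert this relation for complex values. The difficulty is that the inverse could have branch points at complex coupling. We now show that it has none on the plane cut along $\epsilon\le-1$.

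\subsection{The phase of the outer zero}

Regard $\xi$ as a function of $\lambda=E-3/2$. If $\xi$ is real, then $E$ is a Dirichlet eigenvalue on $(\xi,\infty)$, so $E$ is real and exceeds $1/2$. Together with Eq.~(\ref{eq:mono}), this shows that $0<\arg\xi<\pi$ for $\im\lambda>0$.

For real $E<1/2$, every zero of $U$ has negative real part. To see this, write the zero as $z_1+iz_2$, where $z_2\ne0$ by the preceding remark. Multiply Eq.~(\ref{eq:weber}) by $\bar U$ and integrate along the horizontal half-line to the right of the zero. The imaginary part is
\begin{equation}
\frac{z_2}2\int_{z_1}^\infty s\,|U(s+iz_2)|^2ds=0,
\end{equation}
which requires $z_1<0$.

The function $\arg\lambda-\arg\xi$ is bounded and harmonic in the upper half-plane. Its boundary value is zero on $(-1,0)$ and on $(0,\infty)$, and lies in $[0,\pi/2)$ on $(-\infty,-1)$. The maximum principle for bounded harmonic functions allows finitely many exceptional boundary points, so the function lies in $[0,\pi/2]$ everywhere. Therefore $G=\lambda^2/\xi^2$ is a Pick function. It is analytic and positive on $\lambda>-1$, and Eq.~(\ref{eq:pick}) gives
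\begin{equation}
G(\lambda)=G(0)+\lambda\int_{[0,1]}\frac{d\mu(s)}{1+s\lambda},
\end{equation}
where $\mu$ has mass $G'(0)$. For $\lambda=i\tau$ with $\tau>0$, it follows that
\begin{equation}\label{eq:G}
\re G\ge G(0),\qquad0\le\im G\le\tau G'(0).
\end{equation}

The ratio $G'(0)/G(0)$ can be found exactly. Near $\lambda=0$ we have $\xi=-[U(0)/U'(0)][1+O(\lambda^2)]$. The values of $U$ and $U'$ at the origin~\cite{DLMF} then give
\begin{align}
\xi&=\frac{\Gamma(-\frac12-\frac\lambda2)}{\sqrt2\,\Gamma(-\frac\lambda2)}\,[1+O(\lambda^2)]\nn\\
&=\sqrt{\frac\pi2}\,\lambda\,\big[1-(1-\ln2)\lambda+O(\lambda^2)\big].\label{eq:xi0}
\end{align}
Thus $G'(0)/G(0)=2(1-\ln2)$, which is less than $2/3$. Equations~(\ref{eq:G}) and (\ref{eq:argq}) now show that, for $\lambda=i\tau$,
\begin{equation}\label{eq:phase}
\arg G<\arctan\frac{2\tau}3=\arg E<\arg q .
\end{equation}

\subsection{The anomalous dimension at complex coupling}

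On the half-plane $\re\lambda>0$, define
\begin{equation}
h(\lambda)=\ln K=2\ln\xi+\ln q,
\end{equation}
with the logarithms real on the positive axis. Then $\im h$ has the sign of $\im\lambda$, and $h$ maps $(0,\infty)$ onto the real line with positive derivative. Each real value is therefore taken exactly once, counting multiplicity.

On the positive imaginary axis, Eq.~(\ref{eq:phase}) gives
\begin{equation}
\im h=\pi-\arg G+\arg q>\pi .
\end{equation}
By reflection, $\im h<-\pi$ on the negative imaginary axis. Also $\re h\to-\infty$ as $\lambda\to0$ by Eq.~(\ref{eq:xi0}), and $\re h\to+\infty$ as $\lambda\to\infty$ by Eqs.~(\ref{eq:F}) and (\ref{eq:cutoff}).

Consequently, every compact subset of the strip $|\im h|<\pi$ has a compact preimage in the open half-plane. In other words, $h$ maps the preimage of the strip properly onto the strip. A proper analytic map takes all its values the same number of times, and here that number is one.

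Thus $\lambda$ is an analytic function of $K$ on $\mathbb C\setminus(-\infty,0]$, and it maps the upper half-plane into the first quadrant. Both $\alpha=(\lambda-1)/2$ and $\alpha(1+\alpha)=(\lambda^2-1)/4$ are then Pick functions of $\epsilon$. By Eq.~(\ref{eq:pick}), there are finite positive measures $\mu_1$ and $\mu_2$ such that
\begin{align}
\frac\alpha\epsilon&=\int_{[0,1]}\frac{d\mu_1(s)}{1+s\epsilon},\label{eq:st1}\\
S(\epsilon)\equiv\frac{\alpha(1+\alpha)}\epsilon&=\int_{[0,1]}\frac{d\mu_2(s)}{1+s\epsilon}\label{eq:st2}
\end{align}
for all $\epsilon\in\mathbb C\setminus(-\infty,-1]$.

\subsection{Large orders and two-sided bounds}

Equation~(\ref{eq:st1}) gives $a_k=(-1)^{k-1}\int s^{k-1}d\mu_1$. Since $\alpha$ is not linear, the RG coefficients alternate strictly in sign at all orders.

Near $\lambda=0$, the ratio $\xi/\eta$ is analytic with a simple zero. Near $\epsilon=-1$, $\alpha$ is therefore a convergent power series in $\sqrt{1+\epsilon}$. By Eq.~(\ref{eq:xi0}) it begins
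\begin{equation}
\alpha=-\frac12+\frac{\eta_*}{\sqrt{2\pi}}\sqrt{1+\epsilon}+\cdots,
\end{equation}
where $\eta_*=\eta(3/2)\approx1.307$. This is the only singularity in $|\epsilon|\le1$, so Darboux's method~\cite{FS} gives
\begin{equation}
a_k\sim(-1)^{k-1}\frac{\eta_*}{2\sqrt2\,\pi}\,k^{-3/2}.
\end{equation}
The radius of convergence is exactly one. The failure of the truncated series for $\epsilon>1$ is caused by the vanishing of the inner diffusivity at $\epsilon=-1$, and cannot be cured by adding terms.

The same terms nevertheless give bounds at every positive coupling. By Eqs.~(\ref{eq:st2}) and (\ref{eq:strong}), $S$ decreases strictly from $1/4$ at $\epsilon=-1$, through $a_1$ at $\epsilon=0$, to $\pi^2/64$ at infinity. For $\epsilon>0$ this already gives
\begin{equation}
\sqrt{1+\frac{\pi^2\epsilon}{16}}<1+2\alpha<\sqrt{1+\frac{4\epsilon}{\sqrt{2\pi e}}},
\end{equation}
and neither coefficient of $\epsilon$ can be improved.

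The branch point at $\epsilon=-1$ shows that $\alpha$ is not rational, and the $\epsilon^{1/6}$ term in Eq.~(\ref{eq:strong}) shows that $S$ is not rational either. For a nonrational function of the form (\ref{eq:st2}), the Pad\'e approximants $S_{[n-1/n]}$ increase to $S$ and the approximants $S_{[n/n]}$ decrease to $S$, at each $\epsilon>0$~\cite{BGM}. Hence
\begin{equation}\label{eq:pade}
\sqrt{1+4\epsilon S_{[n-1/n]}}\le1+2\alpha\le\sqrt{1+4\epsilon S_{[n/n]}} .
\end{equation}
These intervals are nested, shrink to the exact value, and use only $a_1,\ldots,a_{2n+1}$. They complement Eq.~(\ref{eq:eN}) with an error estimate that contains no undetermined constants.

\section{\label{sec:conclusion}Conclusion and future work}

We have constructed a self-consistent expansion for the anomalous dimension of Barenblatt's equation that converges, in relative error, uniformly over all physical couplings. The two published RG coefficients suffice to determine the exponent to better than $1\%$ everywhere, including the limit of infinite coupling. We have also shown that the RG series is a Stieltjes series with radius of convergence one, and have converted it into convergent two-sided bounds.

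The results have several limitations. The exponent was already known implicitly, and our proofs rely on that representation; what they establish is how much of it can be recovered from perturbation theory. The approximant takes its scaling variable from the turning point of the similarity equation, so it uses structural information in addition to the RG coefficients. Our criterion is imposed on the exponent, and we have not determined whether the mass criterion of Ref.~\cite{ZG} converges at higher orders. Finally, we have not computed the constants in Eq.~(\ref{eq:eN}), or shown that the power $3/5$ is optimal.

It would be useful to extend the analysis to Barenblatt's equation in higher dimensions, and to similarity solutions of the second kind for which no closed form exists. The construction requires only a perturbation series and a boundary layer estimate of the strong coupling exponents, so it can be attempted in such problems. Proving convergence there would require a substitute for the analytic properties established in Sec.~\ref{sec:structure}.

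\begin{thebibliography}{99}
\bibitem{ES}S. F. Edwards and P. Singh, J. Chem. Soc., Faraday Trans. 2 \textbf{75}, 1001 (1979).
\bibitem{SE}M. Schwartz and S. F. Edwards, Europhys. Lett. \textbf{20}, 301 (1992).
\bibitem{SZ}R. Seznec and J. Zinn-Justin, J. Math. Phys. \textbf{20}, 1398 (1979).
\bibitem{Kleinert}H. Kleinert, Phys. Rev. D \textbf{57}, 2264 (1998).
\bibitem{GKS}R. Guida, K. Konishi, and H. Suzuki, Ann. Phys. (N.Y.) \textbf{249}, 109 (1996), arXiv:hep-th/9505084.
\bibitem{RG}B. Remez and M. Goldstein, Phys. Rev. D \textbf{98}, 056017 (2018), arXiv:1803.06631.
\bibitem{BS}G. I. Barenblatt and G. I. Sivashinskii, Prikl. Mat. Mekh. \textbf{33}, 861 (1969).
\bibitem{Barenblatt}G. I. Barenblatt, \emph{Scaling, Self-Similarity, and Intermediate Asymptotics} (Cambridge University Press, 1996).
\bibitem{KPV}S. Kamin, L. A. Peletier, and J. L. V\'azquez, Indiana Univ. Math. J. \textbf{40}, 1333 (1991).
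\bibitem{Peletier}L. A. Peletier, Eur. J. Appl. Math. \textbf{5}, 165 (1994).
\bibitem{AT}S. N. Armstrong and M. Trokhimtchouk, Calc. Var. Partial Differ. Equ. \textbf{38}, 521 (2010), arXiv:0903.3068.
\bibitem{PQR}A. de Pablo, F. Quir\'os, and J. D. Rossi, On the elasto-plastic filtration equation, arXiv:2512.09298.
\bibitem{GMOL}N. Goldenfeld, O. Martin, Y. Oono, and F. Liu, Phys. Rev. Lett. \textbf{64}, 1361 (1990).
\bibitem{AV}D. G. Aronson and J. L. V\'azquez, Phys. Rev. Lett. \textbf{72}, 348 (1994).
\bibitem{CW}J. D. Cole and B. A. Wagner, Eur. J. Appl. Math. \textbf{7}, 151 (1996).
\bibitem{YF}S. Yoshida and T. Fukui, Phys. Rev. E \textbf{72}, 046136 (2005).
\bibitem{ZG}M. Zhu and N. Goldenfeld, Self-consistent expansion and field-theoretic renormalization group for a singular nonlinear diffusion equation with anomalous scaling, arXiv:2406.18784.
\bibitem{DLMF}\emph{NIST Digital Library of Mathematical Functions}, Chaps. 12 and 13, \url{https://dlmf.nist.gov}.
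\bibitem{Donoghue}W. F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation} (Springer, 1974), Chap. II.
\bibitem{LMSW}J. J. Loeffel, A. Martin, B. Simon, and A. S. Wightman, Phys. Lett. B \textbf{30}, 656 (1969).
\bibitem{EM}\'A. Elbert and M. E. Muldoon, Proc. R. Soc. Edinburgh A \textbf{129}, 57 (1999).
\bibitem{Castillo}K. Castillo, Complete Bernstein functions and scaled ultraspherical zeros, arXiv:2609.19186.
\bibitem{Olver}F. W. J. Olver, J. Res. Natl. Bur. Stand. B \textbf{63}, 131 (1959).
\bibitem{Dunster}T. M. Dunster, A. Gil, D. Ruiz-Antol\'in, and J. Segura, Uniform asymptotic expansions for the zeros of parabolic cylinder functions, arXiv:2407.13936.
\bibitem{FS}P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics} (Cambridge University Press, 2009), Chap. VI.
\bibitem{BGM}G. A. Baker and P. Graves-Morris, \emph{Pad\'e Approximants}, 2nd ed. (Cambridge University Press, 1996), Chap. 5.
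\end{thebibliography}

\end{document}
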